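\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\newtheorem{remark}{\sc Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Wp}{\mathbb W^{1+\frac1p,p}}

\begin{document}

\title[SDEs with parabolic Morrey drift]{A short proof of weak well-posedness for SDEs with parabolic Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kinzebulatov's theorem on drifts that are small in the critical parabolic Morrey class with exponent $q>1$. It covers Sobolev regularity for the Kolmogorov equation, the Feller property, weak existence and conditional uniqueness in law. The only tool from harmonic analysis is the Hardy--Littlewood maximal theorem, and the probabilistic assertions are all derived from one martingale.
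\end{abstract}

\keywords{Singular drift, Morrey class, Adams inequality, martingale problem, Feller property}
\subjclass[2020]{60H10, 47D07 (primary), 35K10, 42B25 (secondary)}

\maketitle

\section{Introduction}

\textbf{1.~}This paper is about the stochastic differential equation
\begin{equation}
\label{sde}
X_t=x-\int_s^t b(\theta,X_\theta)\,d\theta+\sqrt2\,(W_t-W_s),\qquad x\in\R^d,
\end{equation}
driven by a Brownian motion $W$, with a Borel drift $b:\R^{d+1}\to\R^d$ that may have critical singularities in both time and space.

Subcritical Lebesgue drifts were treated by Portenko \cite{Po} and Krylov--R\"ockner \cite{KR}, and Kato class drifts by Bass--Chen \cite{BC}. Kinzebulatov--Sem\"enov \cite{KiS} reached time-independent singularities of size $|x|^{-1}$. Critical time-dependent classes followed in the work of R\"ockner--Zhao \cite{RZ} and Kinzebulatov--Madou \cite{KiM}. At this level some smallness is unavoidable, because a large multiple of $x|x|^{-2}$ destroys weak existence \cite{BFGM}. Kinzebulatov \cite{Ki} then handled the following class.

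\begin{definition*}
Let $1<q\le d+2$. A function or vector field $v$ on $\R^{d+1}$ is in the Morrey class $E_q$ if
$$
\|v\|_{E_q}:=\sup_{\ell>0}\,\sup_{C_\ell}\;\ell\Bigl(\frac1{|C_\ell|}\int_{C_\ell}|v|^q\Bigr)^{1/q}<\infty,
$$
where $C_\ell$ runs over the translates of $[0,\ell^2]\times\{|x|\le\ell\}$.
\end{definition*}

\begin{theorem*}[Kinzebulatov]
Let $1<p<\infty$, and let $b$ be the sum of a bounded vector field and a vector field of $E_q$ norm less than a constant $c_{d,p,q}$.

{\rm(\textit{i})} For large $\lambda$, the equation $(\lambda-\partial_t-\Delta+b\cdot\nabla)u=f\in L^p$ is uniquely solvable in the Bessel potential space $\Wp$. So is the terminal-value problem with data in $W^{1,p}$, after one subtracts the solution for $b=0$.

{\rm(\textit{ii})} If $p>d+1$, the solutions define a Feller evolution family. This family yields a weak solution of \eqref{sde} from every starting point, unique among solutions that obey a Krylov-type bound.
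\end{theorem*}

The precise statement consists of Theorems 1--3 of \cite{Ki}. We prove all of their assertions as Theorems \ref{thm1}--\ref{thm3} below, for every $d\ge1$. The summary in the introduction of \cite{Ki} allows terminal data that are only in $L^p\cap L^2$. In that form the regularity assertion is false (Remark \ref{rem_data}), so we take data in $W^{1,p}$, as \cite[Theorem 2]{Ki} does.

\smallskip

\textbf{2.~}The proof in \cite{Ki} has three parts. The first is a parabolic form of an inequality of Fefferman \cite{F} and Adams \cite{A}. It is obtained, following Krylov \cite{Kr1}, from Hedberg-type pointwise bounds, the Coifman--Rochberg theorem on $A_1$ weights and a Morrey estimate for the maximal function. It is then combined with the boundedness of the parabolic Riesz transforms. The second part is a factorization of the Duhamel series. The third part derives weighted estimates by commuting a weight through the equation, builds a c\`adl\`ag process from the Feller family, and shows that this process solves the martingale problem and does not jump.

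Krylov \cite{Kr2} later gave a shorter proof of Adams' theorem, based on the Fefferman--Stein sharp function theorem. The inequality also follows from the dyadic stopping-time method of Sawyer--Wheeden \cite{SW} and P\'erez \cite{Pe}; see \cite{CU} for its sparse form. The scheme of \cite{Ki} has been extended to stable noise by Kinzebulatov--Yue \cite{KiY} and to kinetic equations by Jabir--Kinzebulatov--Yue \cite{JKY}.

\smallskip

\textbf{3.~}We keep the factorization from \cite{Ki}, which is already short, and replace the other two parts.

(a) Adams' inequality is reduced to the maximal theorem by two applications of Fubini's theorem (Lemma \ref{lem_max}). We need no $A_1$ weights, sharp functions, dyadic grids or singular integrals.

(b) An exponential weight is absorbed by the heat kernel. Hence the weighted and unweighted estimates have the same proof, and no separate localization argument is needed.

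(c) It\^o's formula for heat potentials of bounded Borel functions holds under \emph{every} martingale solution. This gives one martingale (Corollary \ref{cor_mart}). Under the law of the $n$-th approximation it yields the Krylov bound, and hence tightness and existence. Under the law of the $k$-th approximation it yields the Feller family, with a rate of convergence. Under the law of a competing solution it yields the Markov property, and hence uniqueness.

Several ingredients are borrowed. The inequality in Lemma \ref{lem_max} is a consequence of the method of \cite{SW,Pe}, and the use of H\"older's inequality after it is theirs. Our proof of the lemma can be seen as a continuous version of that method, with a distance function in place of the stopping cubes. Pointwise bounds on the gradient of the kernel appear in \cite{Kr3,JKY}, exponential weights in \cite{Kr3}, and Adams inequalities with polynomial weights in \cite{KiY}. Testing a martingale solution with potentials of the free operator goes back to Stroock--Varadhan \cite{SV}. Existence by tightness is standard (see \cite{RZ,KiM}) and is mentioned as an option in \cite{Ki}.

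\subsection*{Notations}
Put $D:=d+2$ and $p':=p/(p-1)$. For $z=(t,x)$ let $|z|:=\max(|t|^{1/2},|x|)$. This defines a metric on $\R^{d+1}$ whose open balls $B_\ell(z)$ have measure $c_d\ell^D$. We write $\langle f\rangle_B$ for the mean of $f$ over $B$. Up to a null set a ball is a union of two cylinders, so
\begin{equation}
\label{ball}
\ell^q\langle|v|^q\rangle_{B_\ell(z)}\le\|v\|_{E_q}^q .
\end{equation}
The space of continuous functions that vanish at infinity is $C_\infty$, and $\|\cdot\|_p$ is the $L^p$ norm over the whole space.

For $\lambda>0$ and $0<\alpha\le2$, the operator $G_\alpha=(\lambda-\partial_t-\Delta)^{-\alpha/2}$ is given by
$$
G_\alpha f(z):=\int\gamma_\alpha(\zeta)f(z+\zeta)\,d\zeta,\qquad
\gamma_\alpha(t,x):=\frac{\one_{t>0}\,t^{\frac\alpha2-1}}{\Gamma(\frac\alpha2)(4\pi t)^{d/2}}\,e^{-\lambda t-\frac{|x|^2}{4t}} .
$$
One has $G_\alpha G_\beta=G_{\alpha+\beta}$. The space $\Wp:=G_{1+1/p}L^p$ carries the norm $\|G_{1+1/p}\phi\|_{\Wp}:=\|\phi\|_p$. For $r\in\R$ and $g=g(x)$, put
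$$
H_rg(t,\cdot):=\one_{t\le r}\,e^{-\lambda(r-t)}e^{(r-t)\Delta}g .
$$
We set $b^{1/p}:=b|b|^{-1/p'}$ (zero where $b=0$), $\one_n:=\one_{|b|\le n}$ and $b_n:=\one_nb$. Finally, we fix $T>0$ and put
$$
\Pi:=[0,T]\times\R^d,\qquad \rho_x(t,y):=e^{-\sqrt\lambda\,|y-x|/4}.
$$

\section{Main results}

\textbf{1.~}Throughout, we assume that
\begin{equation}
\label{H}
b=b_{\mathfrak s}+b_{\mathfrak b},\qquad b_{\mathfrak s}\in E_q,\quad b_{\mathfrak b}\in L^\infty .
\end{equation}
Given $f\in L^p(\R^{d+1})$, $g\in W^{1,p}(\R^d)$ and $r\in\R$, consider
\begin{equation}
\label{pde}
(\lambda-\partial_t-\Delta+b\cdot\nabla)u=f+\delta_{t=r}\,g\qquad\text{on }\R^{d+1}.
\end{equation}
For $g=0$ this is the inhomogeneous equation. For $f=0$ it is the terminal-value problem $u(r,\cdot)=g$, with $u$ extended by zero to $t>r$.

\begin{definition*}
A weak solution of \eqref{pde} is a function $u\in H_rg+\Wp$ that satisfies \eqref{pde} in the sense of distributions.
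\end{definition*}

We will see that $b\cdot\nabla u\in L^1_\loc$ for every $u\in H_rg+\Wp$. As in \cite{Ki}, define
\begin{gather*}
R_p:=b^{1/p}\cdot\nabla G_{1+1/p},\qquad Q_p:=G_{1/p'}|b|^{1/p'},\qquad T_p:=R_pQ_p,\\
S_pg(t,\cdot):=\Gamma\bigl(1-\tfrac1{2p}\bigr)^{-1}\one_{t<r}\,(r-t)^{-\frac1{2p}}\,\nabla H_rg(t,\cdot).
\end{gather*}

\begin{theorem}[Sobolev regularity]
\label{thm1}
For $1<p<\infty$ there is $c_{d,p,q}>0$ with the following property. Assume that
\begin{equation}
\label{small}
\|b_{\mathfrak s}\|_{E_q}<c_{d,p,q},\qquad \|b_{\mathfrak b}\|_\infty<c_{d,p,q}\sqrt\lambda ,
\end{equation}
and put $u^0:=G_2f+H_rg$.

{\rm(\textit{i})} The operators $R_p$, $Q_p$ are bounded on $L^p$, and $\|T_p\|_{p\to p}\le\frac12$. Equation \eqref{pde} has exactly one weak solution, namely
\begin{equation}
\label{repr}
u=u^0-G_{1+1/p}\,Q_p(1+T_p)^{-1}\bigl(R_pG_{1/p'}f+b^{1/p}\cdot G_{1/p}S_pg\bigr).
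\end{equation}
Here $b^{1/p}\cdot G_{1/p}$ is bounded on $L^p$ and $\|S_pg\|_p\le C\|\nabla g\|_p$.

{\rm(\textit{ii})} The solutions $u_n$ for the drifts $b_n$ satisfy $u_n-u\to0$ in $\Wp$, and
\begin{equation}
\label{grad}
\|u_n-u^0\|_{\Wp}+\bigl\||b|^{1/p}\nabla u_n\bigr\|_p\le C(\|f\|_p+\|\nabla g\|_p)
\end{equation}
with $C$ independent of $n$ and $r$.

{\rm(\textit{iii})} If $p>d+1$, then $\Wp$ embeds continuously in $C_\infty(\R^{d+1})$. In particular, $u-H_rg\in C_\infty(\R^{d+1})$ and $u_n\to u$ uniformly.
\end{theorem}

\textbf{2.~}Let $\omega_t$ be the coordinate process on $C([s,T],\R^d)$ and $\mathcal B_t$ its filtration. In integrals along paths we abbreviate $f(t,\omega_t)\,dt$ to $f\,dt$. A \emph{martingale solution} with drift $b$ from $(s,x)\in\Pi$ is a probability measure under which $\omega_s=x$, $\E\int_s^T|b|\,dt<\infty$, and
\begin{equation}
\label{mp}
\varphi(\omega_t)+\int_s^t(b\cdot\nabla\varphi-\Delta\varphi)\,d\theta
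\end{equation}
is a martingale for each $\varphi\in C_c^2(\R^d)$. By stopping and L\'evy's theorem, $2^{-1/2}(\omega_t-x+\int_s^tb\,d\theta)$ is then a Brownian motion \cite[Sect.\,5.4]{KS}. Thus every martingale solution is a weak solution of \eqref{sde} on the completed canonical space.

A \emph{backward Feller evolution family} is a strongly continuous family $\{P^{s,r}\}_{0\le s\le r\le T}$ of positive contractions on $C_\infty(\R^d)$ with $P^{s,t}P^{t,r}=P^{s,r}$ and $P^{r,r}=1$. Like \cite{Ki}, we take the classical theory of bounded drifts as known \cite[Ch.\,6, 7]{SV}: the drift $b_n$ has a unique martingale solution $\mathbb P^n_{s,x}$, and $P_n^{s,r}g(x):=\E^n_{s,x}g(\omega_r)$ is such a family.

\begin{theorem}[Feller property]
\label{thm2}
Let $p>d+1$ and $\|b_{\mathfrak s}\|_{E_q}<c_{d,p,q}$. Fix any $\lambda$ satisfying \eqref{small}.

{\rm(\textit{i})} For every $g\in C_\infty(\R^d)$ the limit $P^{s,r}g:=\lim_nP_n^{s,r}g$ exists in $C_\infty(\R^d)$, uniformly in $0\le s\le r\le T$. It defines a backward Feller evolution family. For $g\in C_c^\infty(\R^d)$,
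\begin{equation}
\label{rate}
\|P^{s,r}g-P_n^{s,r}g\|_\infty\le Cn^{-\frac{q-1}{2p}}\|\nabla g\|_{2p}.
\end{equation}

{\rm(\textit{ii})} For $g\in W^{1,p}(\R^d)$ one has $e^{-\lambda(r-s)}P^{s,r}g=u(s,\cdot)$, where $u$ is given by \eqref{repr} with $f=0$. Moreover, $\sup|u|\le C\|g\|_{W^{1,p}}$.
\end{theorem}

\textbf{3.~}The last theorem identifies the process behind this family.

\begin{theorem}[Weak well-posedness]
\label{thm3}
Keep the hypotheses of Theorem \ref{thm2}, and let $(s,x)\in\Pi$.

{\rm(\textit{i})} There is a martingale solution $\mathbb P_{s,x}$ with drift $b$, hence a weak solution of \eqref{sde}, with $\E_{s,x}g(\omega_r)=P^{s,r}g(x)$ for $g\in C_\infty(\R^d)$. It is Markov with transition operators $P^{t,r}$. In particular, the Feller family is conservative.

{\rm(\textit{ii})} Let $\mathsf f\in E_q+L^\infty$ (with no smallness condition) and $\nu>\frac{d+2}2$. There is a constant $C$ such that, for all Borel functions $h$,
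\begin{align}
\label{kr1}
\E_{s,x}\int_s^T|\mathsf fh|\,dt&\le C\bigl\||\mathsf f|^{1/p}h\bigr\|_{L^p(\Pi)},\\
\label{kr2}
\E_{s,x}\int_s^T|h|\,dt&\le C\|h\|_{L^\nu(\Pi)} .
\end{align}

{\rm(\textit{iii})} A martingale solution from $(s,x)$ that satisfies \eqref{kr1} with $\mathsf f=b$, for some $C$ and all $h\in C_c(\R^{d+1})$, equals $\mathbb P_{s,x}$.

{\rm(\textit{iv})} Suppose that $|b|\in L^{\nu_1}_\loc$ and $\frac1\nu\ge\frac1{\nu_1}+\frac1p$. A martingale solution from $(s,x)$ that satisfies \eqref{kr2}, for some $C$ and all $h\in C_c(\R^{d+1})$, equals $\mathbb P_{s,x}$.
\end{theorem}

If $\nu_1=\frac{d+2}2+\varepsilon$, then (\textit{iv}) covers all $\nu\in\,]\frac{d+2}2,\frac{d+2}2+\frac\varepsilon2]$ as soon as $\|b_{\mathfrak s}\|_{E_q}$ is small enough to allow a large $p$. This is assertion ($\textit{iv}'$) of \cite[Theorem 3]{Ki}.

\subsection{Key bounds}
For $0<\alpha<D$ let $I_\alpha f(z):=\int|z-\zeta|^{\alpha-D}f(\zeta)\,d\zeta$.

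\begin{proposition}[Adams' inequality]
\label{prop1}
For $1<p<\infty$ and $v\ge0$,
$$
\|v^{1/p}I_{1/p}f\|_p\le C\|v\|_{E_q}^{1/p}\|f\|_p ,
$$
where $C=C(d,p,q)$ is locally bounded in $p$.
\end{proposition}

To include bounded summands, put
$$
[v]:=\inf\bigl\{\|v_1\|_{E_q}+\lambda^{-1/2}\|v_2\|_\infty\;:\;|v|\le v_1+v_2,\ v_1,v_2\ge0\bigr\}.
$$

\begin{proposition}
\label{prop2}
Let $1<p<\infty$ and $v\ge0$, and let $\rho$ be either $1$ or $\rho_x$. Then
\begin{align}
\label{e1}
\|\rho v^{1/p}G_{1/p}\phi\|_p+\|\rho v^{1/p}\nabla G_{1+1/p}\phi\|_p&\le C[v]^{1/p}\|\rho\phi\|_p,\\
\label{e2}
\|\rho\,G_{1/p'}(v^{1/p'}\phi)\|_p&\le C[v]^{1/p'}\|\rho\phi\|_p,
\end{align}
where $C=C(d,p,q)$ is locally bounded in $p$. If $p>d+1$, then
\begin{equation}
\label{e3}
\sup|\rho\,G_{1+1/p}\phi|\le C(d,p,\lambda)\|\rho\phi\|_p .
\end{equation}
\end{proposition}

\subsection{Some remarks}

\begin{remark}
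Theorems 1 and 2 of \cite{Ki} are written for $\lambda+\partial_t-\Delta$. The reflection $t\mapsto-t$ preserves $E_q$ and converts them to our form. For $p=2$ and $g=0$, weak solutions are defined there by an identity which, for $u=G_{3/2}\psi$, reads
$$
\int(\psi+Q_2R_2\psi-G_{1/2}f)\,G_{3/2}^{-1}\eta=0,\qquad\eta\in C_c^\infty(\R^{d+1}).
$$
Since $C_c^\infty$ is dense in $\mathbb W^{\frac32,2}$, this is equation \eqref{mild} below. So the two definitions agree.
\end{remark}

\begin{remark}
\label{rem_data}
The conclusion $u-H_rg\in\Wp$ can fail for $g\in L^p\cap L^2$. Take $q<2$ and $b=\kappa\one_{t<r}(r-t)^{-1/2}e_1$ with $\kappa>0$ as small as we like; then $\|b\|_{E_q}=C\kappa$. The solution of the terminal-value problem is
$$
u(r-\tau,x)=H_rg(r-\tau,\,x-2\kappa\sqrt\tau e_1).
$$
Let $p>d+1$ and $g=|x|^{-\beta}\one_{|x|<1}$ with $0<\beta<d/p$. By scaling,
$$
\tau^{\beta/2}(u-H_rg)(r-\tau,0)\to\Psi(2\kappa e_1)-\Psi(0)<0\qquad(\tau\downarrow0),
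$$
where $\Psi:=e^\Delta|\cdot|^{-\beta}$. Thus $u-H_rg$ is unbounded, whereas $\Wp\subset L^\infty$.
\end{remark}

\section{Two corollaries of Theorem \ref{thm1}}

Here the hypotheses of Theorem \ref{thm2} are in force. In this section and in Sections \ref{sect_cor}--\ref{sect_thm3}, constants may depend on $b$, $d$, $\lambda$, $T$ and the exponents, but not on $n$, $s$, $r$ or $x$.

\begin{corollary}
\label{cor_mart}
Let $0\le s\le r\le T$ and $g\in C_c^\infty(\R^d)$, and let $f$ be a bounded Borel function with compact support in $\{t\le r\}$. Then $u_n$ and $\nabla u_n$ are bounded and continuous on $\{t\le r\}$, and $u_n(r,\cdot)=g$. Under any martingale solution from $(s,x)$ with any Borel drift $a$, the process
\begin{equation}
\label{mart}
e^{-\lambda t}u_n(t,\omega_t)+\int_s^te^{-\lambda\theta}\bigl(f+(a-b_n)\cdot\nabla u_n\bigr)\,d\theta,\qquad s\le t\le r,
\end{equation}
is a continuous martingale. In particular, for $a=b_n$,
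\begin{equation}
\label{fk}
u_n(s,x)=e^{-\lambda(r-s)}P_n^{s,r}g(x)+\E^n_{s,x}\int_s^re^{-\lambda(t-s)}f\,dt .
\end{equation}
\end{corollary}

\begin{corollary}
\label{cor_kr}
Let $d+1<m\le p$, and let $v\ge1$ satisfy $[v]<\infty$. For all Borel $f$,
\begin{equation}
\label{K}
\E^n_{s,x}\int_s^T|f|\,dt\le C[v]^{1/m'}\bigl\|\rho_xv^{-1/m'}f\bigr\|_{L^m(\Pi)},
\end{equation}
with $C$ independent of $v$.
\end{corollary}

The weight in \eqref{K} is useful because
\begin{equation}
\label{mass}
\sup_x\int_\Pi\rho_xw^q<\infty,\qquad w:=1+|b|.
\end{equation}
Indeed, by \eqref{H} the integrals of $w^q$ over unit cylinders are uniformly bounded.

\section{Proof of Propositions \ref{prop1} and \ref{prop2}}

For $f,h\ge0$ put
$$
Mf(z):=\sup_{B\ni z}\langle f\rangle_B,\qquad M_\alpha h(z):=\sup_{\ell>0}\ell^\alpha\langle h\rangle_{B_\ell(z)},
$$
where $B$ runs over open balls. The maximal theorem \cite[Ch.\,I, \S3]{St} states that $\|Mf\|_p\le C\|f\|_p$ for $1<p<\infty$, with $C=C(d,p)$ locally bounded in $p$.

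\begin{lemma}
\label{lem_max}
Let $0<\alpha<D$, $h\ge0$ and $0\le f\in L^p$, where $1<p<\infty$. Then
$$
\int h\,I_\alpha f\le\frac{C_d}\alpha\int Mf\,M_\alpha h .
$$
\end{lemma}

\begin{proof}
For $\sigma>0$ the set $\Omega_\sigma:=\{Mf>\sigma\}$ is open and has finite measure. Let $\delta_\sigma(z)$ be the distance from $z$ to its complement. If $\langle f\rangle_{B_\ell(z)}>\sigma$, then $B_\ell(z)\subset\Omega_\sigma$, that is, $\ell\le\delta_\sigma(z)$. Since $|z|^{\alpha-D}=(D-\alpha)\int_{|z|}^\infty\ell^{\alpha-D-1}d\ell$, Fubini's theorem gives
\begin{equation}
\label{layer}
I_\alpha f(z)\le C\int_0^\infty\!\!\int_0^\infty\ell^{\alpha-1}\one_{\langle f\rangle_{B_\ell(z)}>\sigma}\,d\ell\,d\sigma\le\frac C\alpha\int_0^\infty\delta_\sigma(z)^\alpha\,d\sigma .
\end{equation}
If $|\zeta-z|<\frac12\delta_\sigma(z)$, then $\frac12\delta_\sigma(z)<\delta_\sigma(\zeta)<\frac32\delta_\sigma(z)$. Keeping only these $\zeta$ in the integral, we see that
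$$
\delta_\sigma(z)^\alpha\le C\int_{\Omega_\sigma}\delta_\sigma(\zeta)^{\alpha-D}\,\one_{|z-\zeta|<\delta_\sigma(\zeta)}\,d\zeta .
$$
Multiply by $h(z)$ and integrate in $z$ first. This gives $\int h\,\delta_\sigma^\alpha\le C\int_{\Omega_\sigma}M_\alpha h$. Now integrate in $\sigma$ and use \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $f,\psi\ge0$ and $\beta:=(pq)'$. Since $q>1$, we have $\beta<p'$. H\"older's inequality on each ball and \eqref{ball} give
$$
M_{1/p}(v^{1/p}\psi)\le\|v\|_{E_q}^{1/p}\,(M\psi^\beta)^{1/\beta}.
$$
By Lemma \ref{lem_max} and the maximal theorem in $L^p$ and in $L^{p'/\beta}$,
$$
\int\psi\,v^{1/p}I_{1/p}f\le C\|v\|_{E_q}^{1/p}\|Mf\|_p\|(M\psi^\beta)^{1/\beta}\|_{p'}\le C\|v\|_{E_q}^{1/p}\|f\|_p\|\psi\|_{p'} .
$$
The claim follows by duality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $0<\alpha\le1$, and let $J_\alpha$ be convolution with the even kernel $j_\alpha(z):=|z|^{\alpha-D}e^{-\sqrt\lambda|z|/4}$. For $z=(t,x)$ with $t>0$ we have
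$$
t^{\frac{\alpha-D}2}\Bigl(1+\frac{|x|}{\sqrt t}\Bigr)e^{-\frac{3|x|^2}{16t}}\le C|z|^{\alpha-D},\qquad
\lambda t+\frac{|x|^2}{16t}\ge\frac{\sqrt\lambda|z|}2-\frac1{16},
$$
the latter because $|x|^2\ge|z|^2-t$. Hence
\begin{equation}
\label{kernel}
\gamma_\alpha(z)+|\nabla\gamma_{1+\alpha}(z)|\le Ce^{-\sqrt\lambda|z|/4}j_\alpha(z).
\end{equation}
Since $\rho(z)\le e^{\sqrt\lambda|\zeta|/4}\rho(z+\zeta)$, it follows that
\begin{equation}
\label{dom}
\rho|G_\alpha\phi|+\rho|\nabla G_{1+\alpha}\phi|\le CJ_\alpha(\rho|\phi|).
\end{equation}
The bounds on $\gamma_\alpha$ and $G_\alpha\phi$ hold equally for $1<\alpha\le2$.

Let $v\le v_1+v_2$, so that $v^{1/p}\le v_1^{1/p}+v_2^{1/p}$. Apply Proposition \ref{prop1} to $v_1$. For $v_2$ use Young's inequality and $\|j_\alpha\|_1=C\lambda^{-\alpha/2}$. We get
$$
\|v^{1/p}J_{1/p}\|_{p\to p}\le C[v]^{1/p}.
$$
Together with \eqref{dom}, this proves \eqref{e1}. The adjoint of the same bound with $p'$ in place of $p$ proves \eqref{e2}. Finally,
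\begin{equation}
\label{jp}
j_\alpha\in L^{p'}\quad\text{whenever }\alpha p>D.
\end{equation}
For $\alpha=1+\frac1p$ this condition is $p>d+1$, and H\"older's inequality gives \eqref{e3}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sect_thm1}

The argument in this section is that of \cite{Ki}. By \eqref{e1} and \eqref{e2}, there is $C_0=C_0(d,p,q)$ such that $R_m$, $Q_m$ are bounded and
$$
\|\rho\,T_m\phi\|_m\le C_0[b]\,\|\rho\phi\|_m\qquad\text{for all }m\in[\min(p,2),2p].
$$
Put $c_{d,p,q}:=1/(4C_0)$. Then \eqref{small} gives $C_0[b_n]\le C_0[b]\le\frac12$. So the Neumann series for $(1+T_m)^{-1}$ converges in the weighted and unweighted norms, uniformly over the drifts $b$ and $b_n$. We write the rest of the proof for $m=p$; it is valid for every $m$ in this range.

(\textit{i}) Euler's Beta integral gives $\nabla H_rg=G_{1/p}S_pg$, and
$$
\|S_pg\|_p^p\le C\|\nabla g\|_p^p\int_0^\infty\tau^{-1/2}e^{-p\lambda\tau}\,d\tau .
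$$
Also $G_2f=G_{1+1/p}G_{1/p'}f$. Hence, by \eqref{e1}, every $u\in H_rg+\Wp=u^0+\Wp$ satisfies
\begin{equation}
\label{apriori}
\bigl\||b|^{1/p}\nabla u\bigr\|_p\le C\bigl(\|f\|_p+\|\nabla g\|_p+\|u-u^0\|_{\Wp}\bigr).
\end{equation}
The expression in the last parentheses of \eqref{repr} is $\phi^0:=b^{1/p}\cdot\nabla u^0\in L^p$.

For such $u$ put $\phi:=b^{1/p}\cdot\nabla u\in L^p$. By H\"older's inequality and \eqref{H}, the function $b\cdot\nabla u=|b|^{1/p'}\phi$ is locally integrable, and its $L^1$ norms over balls grow at most polynomially. The operator $\lambda-\partial_t-\Delta$ is invertible on tempered distributions, with inverse $G_2$, and it maps $H_rg$ to $\delta_{t=r}g$. So \eqref{pde} is equivalent to
\begin{equation}
\label{mild}
u=u^0-G_2(b\cdot\nabla u)=u^0-G_{1+1/p}Q_p\phi .
\end{equation}
Applying $b^{1/p}\cdot\nabla$ gives $(1+T_p)\phi=\phi^0$, which forces \eqref{repr}. Conversely, put $\phi:=(1+T_p)^{-1}\phi^0$ and define $u$ by \eqref{repr}. Then $b^{1/p}\cdot\nabla u=\phi^0-T_p\phi=\phi$, so \eqref{mild} holds.

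(\textit{ii}) By (\textit{i}) for the drift $b_n$,
$$
u_n=u^0-G_{1+1/p}Q_p\one_n(1+\one_nT_p\one_n)^{-1}\one_n\phi^0 .
$$
With \eqref{apriori}, this gives \eqref{grad}. Multiplication by $\one_n$ tends strongly to the identity on $L^p$, so we can pass to the limit term by term in the Neumann series.

(\textit{iii}) This follows from \eqref{e3} with $\rho=1$, since $G_{1+1/p}$ maps the dense subspace $C_c\subset L^p$ into $C_\infty$. \qed

\section{Proof of Corollaries \ref{cor_mart} and \ref{cor_kr}}
\label{sect_cor}

\begin{proof}[Proof of Corollary \ref{cor_mart}]
Let $F$ be a bounded Borel function and $U:=G_2F+H_rg$. Since $\gamma_2,\nabla\gamma_2\in L^1$, both $U$ and $\nabla U$ are bounded and continuous on $\{t\le r\}$. We claim that
\begin{equation}
\label{ito}
e^{-\lambda t}U(t,\omega_t)+\int_s^te^{-\lambda\theta}(F+a\cdot\nabla U)\,d\theta,\qquad s\le t\le r,
\end{equation}
is a martingale. For $F\in C_c^\infty$ this is It\^o's formula. If $F_k\to F$ boundedly and pointwise, then $G_2F_k$ and $\nabla G_2F_k$ converge in the same way. Since $\E\int_s^T|a|\,dt<\infty$, the variables \eqref{ito} then converge in $L^1$. The claim follows from the monotone class theorem.

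By \eqref{mild}, $u_n=G_2F+H_rg$ with $F:=f-b_n\cdot\nabla u_n$. It remains to see that this $F$ is bounded. When expanded, \eqref{repr} is the Duhamel series
$$
u_n=\sum_{k\ge0}(-G_2\,b_n\cdot\nabla)^ku^0 .
$$
Its terms do not depend on $p$ and vanish for $t>r$. We may therefore use \eqref{grad} with exponent $2p$, and we get $F\in L^{2p}$. Since $2p>D$, the bounds \eqref{kernel} and \eqref{jp} with $\alpha=1$ show that $\nabla G_2F$ is bounded. Hence $\nabla u_n$ and $F$ are bounded, and \eqref{ito} becomes \eqref{mart}. Finally, $u_n(r,\cdot)=g$ because $F=0$ for $t>r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_kr}]
By monotone convergence we may assume that $f\ge0$ is bounded and has compact support in $\Pi$. Take $r=T$ and $g=0$. By \eqref{repr} with exponent $m$ and drift $b_n$,
$$
u_n=G_{1+1/m}\psi,\qquad\psi:=\bigl(1-Q_m(1+T_m)^{-1}R_m\bigr)G_{1/m'}f .
$$
Use \eqref{e3}, then the weighted bounds from Section \ref{sect_thm1}, and then \eqref{e2}:
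$$
u_n(s,x)\le C\|\rho_x\psi\|_m\le C\|\rho_xG_{1/m'}f\|_m\le C[v]^{1/m'}\|\rho_xv^{-1/m'}f\|_m .
$$
By \eqref{fk}, the left side of \eqref{K} is at most $e^{\lambda T}u_n(s,x)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\label{sect_thm2}

Let $f=0$ and $g\in C_c^\infty(\R^d)$. By \eqref{fk}, $u_n(t,\cdot)=e^{-\lambda(r-t)}P_n^{t,r}g$. Put $h_n:=\one_{|b|>n}|\nabla u_n|$. H\"older's inequality, \eqref{mass} and \eqref{grad} with exponent $2p$ give
\begin{equation}
\label{err}
\begin{split}
\bigl\|\rho_x|b|^{1/p}h_n\bigr\|_{L^p(\Pi)}
&\le\Bigl(\int_\Pi\rho_x|b|\one_{|b|>n}\Bigr)^{\frac1{2p}}\bigl\||b|^{\frac1{2p}}\nabla u_n\bigr\|_{2p}\\
&\le Cn^{-\frac{q-1}{2p}}\|\nabla g\|_{2p}.
\end{split}
\end{equation}
Let $k>n$, so that $|(b_k-b_n)\cdot\nabla u_n|\le|b|h_n$. Take expectations in \eqref{mart} under $\mathbb P^k_{s,x}$. Then apply \eqref{K} with $m=p$ and $v=w$, followed by \eqref{err}:
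$$
|P_k^{s,r}g(x)-P_n^{s,r}g(x)|\le e^{\lambda T}\,\E^k_{s,x}\int_s^r|b|h_n\,dt\le Cn^{-\frac{q-1}{2p}}\|\nabla g\|_{2p}.
$$
This proves uniform convergence and \eqref{rate}. Since the $P_n^{s,r}$ are contractions, the convergence extends to all $g\in C_\infty(\R^d)$. Each defining property of a Feller evolution family survives such a limit, so (\textit{i}) holds.

The bound in (\textit{ii}) follows from Theorem \ref{thm1}(\textit{ii}),(\textit{iii}) and the embedding $W^{1,p}(\R^d)\subset C_\infty(\R^d)$. The identity in (\textit{ii}) follows for $g\in C_c^\infty$ by letting $n\to\infty$, and then for $g\in W^{1,p}$ by density. \qed

\section{Proof of Theorem \ref{thm3}}
\label{sect_thm3}

We will use the following fact. If $\mu_1$ is a finite measure and $\mu_2$ is a Radon measure on $\R^{d+1}$, then an inequality $\int|h|\,d\mu_1\le C\|h\|_{L^m(\mu_2)}$ extends from $h\in C_c$ to all Borel $h$. To see this, approximate bounded compactly supported $h$ in $L^m(\mu_1+\mu_2)$ and then use monotone convergence.

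\smallskip

\textit{Step 1: tightness.} Let $\varepsilon:=(q-1)/p$. Apply \eqref{K} with $m=p$, $v=w$ and $f=w^{1+\varepsilon}$. By \eqref{mass},
$$
\sup_n\E^n_{s,x}\int_s^T|b_n|^{1+\varepsilon}\,dt\le C\Bigl(\int_\Pi\rho_xw^q\Bigr)^{1/p}<\infty .
$$
So under $\mathbb P^n_{s,x}$ the path is the sum of $x+\sqrt2(W_t-W_s)$ and a process whose H\"older norm of order $\varepsilon/(1+\varepsilon)$ has expectation bounded in $n$. Hence these laws are tight. Let $\mathbb P_{s,x}$ be a weak limit along a subsequence. By Theorem \ref{thm2}, $\E_{s,x}g(\omega_r)=P^{s,r}g(x)$ for $g\in C_\infty(\R^d)$. Inequality \eqref{K} passes to $\mathbb P_{s,x}$ for $f\in C_c$, and therefore for all Borel $f$.

\smallskip

\textit{Step 2: the limit is a martingale solution.} Put $\|a\|_*:=\|\rho_xw^{-1/p'}a\|_{L^p(\Pi)}$. By \eqref{mass}, $\|b\|_*<\infty$. Hence $\E_{s,x}\int_s^T|b|\,dt<\infty$ and $\|b-b_n\|_*\to0$.

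Fix $\varphi\in C_c^2(\R^d)$, times $s\le t\le r\le T$, and a bounded continuous $\mathcal B_t$-measurable functional $\Phi$. Let $Z(a)$ be $\Phi$ times the increment over $[t,r]$ of the process \eqref{mp}, with $a$ in place of $b$. Then $\E^n_{s,x}Z(b_n)=0$. By \eqref{K},
$$
\E|Z(a)-Z(\tilde a)|\le C\|a-\tilde a\|_*
$$
under each $\mathbb P^n_{s,x}$ and under $\mathbb P_{s,x}$. For $a\in C_c(\R^{d+1},\R^d)$ the functional $Z(a)$ is bounded and continuous, so along our subsequence
$$
|\E_{s,x}Z(b)|\le C\|b-a\|_*+\lim_n\bigl|\E^n_{s,x}\bigl(Z(a)-Z(b_n)\bigr)\bigr|\le2C\|b-a\|_* .
$$
Such fields $a$ are dense for the norm $\|\cdot\|_*$. Thus $\E_{s,x}Z(b)=0$, as required.

\smallskip

\textit{Step 3: the Krylov bounds.} Inequality \eqref{K} with $m=p$, $v=1+|\mathsf f|$ and $f=|\mathsf fh|$ gives \eqref{kr1}.

To get \eqref{kr2}, we let $v$ depend on $h$. Define $\nu_0$ by $\frac1{\nu_0}=\frac1m+\frac1{Dm'}$. As $m\downarrow d+1$ we have $\nu_0\to D/2$, so we can fix $m$ with $\nu_0\le\nu$. Normalize $h$ by $\|\rho_xh\|_{L^{\nu_0}(\Pi)}=1$ and put $v:=1+\one_\Pi|\rho_xh|^{\nu_0/D}$. H\"older's inequality gives $\|\cdot\|_{E_q}\le C\|\cdot\|_D$, so $[v]\le C$. Also $\rho_xv^{-1/m'}|h|\le|\rho_xh|^{\nu_0/m}$ on $\Pi$. By \eqref{K} and homogeneity,
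$$
\E_{s,x}\int_s^T|h|\,dt\le C\|\rho_xh\|_{L^{\nu_0}(\Pi)}\le C\|h\|_{L^\nu(\Pi)} .
$$

\smallskip

\textit{Step 4: Markov property and uniqueness.} Let $\mathbb Q$ be a martingale solution as in (\textit{iii}) or (\textit{iv}). Its Krylov bound extends to Borel functions. In both cases, for every $N$ there is $C_N$ such that
\begin{equation}
\label{local}
\E_{\mathbb Q}\int_s^T\one_{|\omega_t|<N}|bh|\,dt\le C_N\bigl\|\rho_x|b|^{1/p}h\bigr\|_{L^p(\Pi)}\quad\text{for all Borel }h.
\end{equation}
In case (\textit{iii}) this holds because $\rho_x$ is bounded below on $\{|y|<N\}$. In case (\textit{iv}) one also applies H\"older's inequality to $|bh|=|b|^{1/p'}\cdot|b|^{1/p}|h|$, using $|b|^{1/p'}\le w\in L^{\nu_1}_\loc$.

Let $g$, $u_n$ and $h_n$ be as in Section \ref{sect_thm2}, and let $\tau$ be the exit time of $\omega$ from $\{|y|<N\}$. Put $Y_t^n:=P_n^{t,r}g(\omega_t)$. Stop the martingale \eqref{mart}, with $a=b$, at $\tau$. For $s\le t\le r$ and $A\in\mathcal B_t$ we obtain
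$$
\bigl|\E_{\mathbb Q}\bigl[\one_A(Y^n_{r\wedge\tau}-Y^n_{t\wedge\tau})\bigr]\bigr|\le e^{\lambda T}\,\E_{\mathbb Q}\int_s^{r\wedge\tau}|b|h_n\,d\theta .
$$
By \eqref{local} and \eqref{err}, the right side tends to $0$ as $n\to\infty$. On the left, $P_n^{t,r}g\to P^{t,r}g$ uniformly in all variables. Letting $n\to\infty$ and then $N\to\infty$, we get by bounded convergence
\begin{equation}
\label{markov}
\E_{\mathbb Q}[g(\omega_r)\mid\mathcal B_t]=P^{t,r}g(\omega_t),\qquad s\le t\le r\le T,\quad g\in C_c^\infty(\R^d).
\end{equation}
So $\mathbb Q$ is Markov with transition operators $P^{t,r}$. Together with $\omega_s=x$, this determines all its finite-dimensional distributions. By Steps 2 and 3, $\mathbb P_{s,x}$ is itself a solution as in (\textit{iii}), so it also satisfies \eqref{markov}. Therefore $\mathbb Q=\mathbb P_{s,x}$. \qed

\end{document}
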